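\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\gamma}
\newcommand{\htau}{\hat\tau}
\newcommand{\univ}{\hat\tau^{\rm univ}}
\newcommand{\vac}{\emptyset}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}

\title{The solutions of the $(q,t)$-deformed 2d Toda hierarchy}
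\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgine and Garbali showed that the quantum toroidal $\gl(1)$ algebra produces solutions of a $(q,t)$-deformed Toda bilinear identity. We prove the converse for generic $(q,t)$. Solutions with values in any associative algebra, which are power series in the spectral parameter with invertible constant term, correspond bijectively to homomorphisms from an extended Borel half of the quantum toroidal algebra. The universal solution is given in closed form. It follows that one bilinear identity implies the other one, as well as the $RLL$ equation. We then derive the identities attached to multiple screening charges. They generate all the relations between refined tau functions, and so they allow us to classify solutions without the invertibility assumption. Finally, we obtain Lax equations, which exhibit the deformed hierarchy as a reduction of the non-abelian 2d Toda hierarchy.
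\end{abstract}

\section{Introduction}
Much of the theory of the 2d Toda hierarchy \cite{UT} rests on three properties of its bilinear identity. Elements of $\widehat{GL}(\infty)$ produce solutions \cite{JM}. Conversely, solutions can be reconstructed from an infinite matrix \cite{Tak}. Lastly, the identity can be rewritten as a system of Lax equations.

Bourgine and Garbali \cite{BG} found a $(q,t)$-analogue of the first property. They attached a refined tau function $\tau_u(\bt|G)$ to each element $G$ of the quantum toroidal $\gl(1)$ algebra $\CE$, and derived two bilinear identities from the two screening charges of the q-Virasoro algebra. Since the coproduct of $G$ is not $G\otimes G$, the identities couple many tau functions, and they close on a single series $\htau_u$ only if its coefficients do not commute. The general solution was not determined in \cite{BG}, and two further problems were left open there: the identities coming from multiple screening charges, and the Lax formalism. This paper addresses these three questions.

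\paragraph{Regular solutions}
Throughout, $q,t\in\C^\times$ are algebraically independent over $\mathbb{Q}$, and
\[
q_1=t^{-1},\qquad q_2=q,\qquad q_3=\g^2=(q_1q_2)^{-1},\qquad r_k=\frac{1-t^k}{1-q^k}.
\]
We collect all the times in $\bt=(t_k)_{k\neq0}$. For $k>0$, the shift $\bt\pm[z]_+$ adds $\pm z^k/k$ to $t_k$, and the shift $\bt\pm[z]_-$ adds $\pm r_kz^k/k$ to $t_{-k}$. Put
\[
K_+(z)=e^{-\sum_{k>0}r_k(t_k-\g^{-k}t'_k)z^k},\qquad K_-(z)=e^{\sum_{k>0}(t_{-k}-\g^{-k}t'_{-k})z^{-k}} .
\]
Let $A$ be an associative unital $\C$-algebra. A \emph{solution} is a series $\htau_u(\bt)\in A[[u,\bt]]$ such that, for all $n\in\Z$,
\begin{equation}\label{H}
\begin{split}
&\oint\frac{dz}{2i\pi}z^{-n-1}K_+(z)\,\htau_{uq_1q_2^{-n}}(\bt'-[\g^{-1}z^{-1}]_+)\,\htau_u(\bt+[z^{-1}]_+)\\
=&\oint\frac{dz}{2i\pi}z^{-n-1}K_-(z)\,\htau_{uq_2^{-n}}(\bt'+[\g^{-1}z]_-)\,\htau_{uq_1}(\bt-[z]_-),
\end{split}
\end{equation}
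where both integrals extract the coefficient of $z^n$. This is the first identity of \cite[Section 5]{BG} after rescaling $z$.\footnote{In \cite{BG} the left side carries a central factor $\g^{nc}$. The substitution $t_k\to\g^{-ck}t_k$, $k>0$, in $\htau_u$ removes it.} We call the solution \emph{regular} if $\htau_0(0)$ is invertible. This is the condition under which the wave functions of \cite{BG} can be defined.

In Section \ref{sec:alg} we define an algebra $\CB$ with generators $g^{\pm1}$, $\xi_k$ and $e_l$. It is a Borel half of $\CE$, extended by a grading element and by commuting gauge parameters. The $e_l$ generate a shuffle algebra, whose elements are symmetric functions of variables $w_1,\dots,w_N$. In this realization, define
\begin{equation}\label{univ}
\univ_u(\bt)=e^{\sum_{k>0}kt_kt_{-k}}\;g\;e^{\sum_{k\ne0}t_k\xi_k}\sum_{N\ge0}u^N\prod_{i=1}^Ne^{\sum_{k>0}\left((1-q_1^k)t_kw_i^k-(1-q_2^k)t_{-k}w_i^{-k}\right)} .
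\end{equation}
Our main result is the following.

\begin{theorem}\label{th1}
The series $\univ$ has coefficients in $\CB$. For every algebra $A$, the map $\pi\mapsto\pi(\univ)$ is a bijection from the homomorphisms $\CB\to A$ onto the regular solutions with values in $A$.
\end{theorem}

Thus \eqref{H} is a presentation of the quantum group. The quadratic Drinfeld relation appears at order $u^2$, and the Serre relation at order $u^3$. As a consequence, every regular solution also satisfies the second identity of \cite{BG} and the $RLL$ equation.

\paragraph{Higher bilinear identities}
For a symmetric Laurent polynomial $f(z_1,\dots,z_m)$, let $\langle f\rangle_m$ be the coefficient of $1$ in its expansion in Macdonald Laurent polynomials. For $m\ge1$ and $n\in\Z$, consider the identity
\begin{equation}\label{Hm}
\begin{split}
&\Big\langle\prod_iz_i^{-n}K_+(z_i)\;\htau_{uq_1^mq_2^{-n}}\big(\bt'-\textstyle\sum_i[\g^{-1}z_i^{-1}]_+\big)\,\htau_u\big(\bt+\sum_i[z_i^{-1}]_+\big)\Big\rangle_m\\
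=&\Big\langle\prod_iz_i^{-n}K_-(z_i)\;\htau_{uq_2^{-n}}\big(\bt'+\textstyle\sum_i[\g^{-1}z_i]_-\big)\,\htau_{uq_1^m}\big(\bt-\sum_i[z_i]_-\big)\Big\rangle_m .
\end{split}
\end{equation}
The case $m=1$ is \eqref{H}. With these identities, regularity can be dropped.

\begin{theorem}\label{th2}
Let $\CT\subset\CB$ be the subalgebra generated by the Taylor coefficients of $\univ$. A series $\htau\in A[[u,\bt]]$ satisfies \eqref{Hm} for all $m$ and $n$ if and only if $\htau=\pi(\univ)$ for a homomorphism $\pi:\CT\to A$.
\end{theorem}

By Proposition \ref{prop:rel} below, the relations of $\CT$ are exactly the multilinear relations between the functions $\tau_u(\bt|G)$, with $G$ in the subalgebra of $\CE$ that acts polynomially in $u$ through $x_k^+$ and $a_k$. So the identities \eqref{Hm} generate all such relations, as the Pl\"ucker relations do for a Grassmannian.

\paragraph{Lax formalism}
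Theorem \ref{th3} associates a pair of Lax operators to each regular solution. In particular, $h_u=\htau_{u/t}\htau_u^{-1}$ obeys the non-abelian 2d Toda equation
\begin{equation}\label{toda}
\partial_{-1}\big(h_u^{-1}\partial_1h_u\big)=\frac{1-t}{1-q}\big(h_u^{-1}h_{u/q}-h_{qu}^{-1}h_u\big),\qquad \partial_k=\partial/\partial t_k .
\end{equation}

\paragraph{Earlier work}
Non-commutative tau functions for quantum groups go back to \cite{GKLMM}. The form of \eqref{univ} is suggested by the horizontal solution of \cite{BG}, which relies on the R-matrix formula of \cite{GN}. The closest result to Theorem \ref{th1} that we know is due to Litvinov and Vilkoviskiy \cite{LV}. In the rational case, they extract Drinfeld currents from the full $RLL$ equation, and relate the $RLL$ algebra to the affine Yangian modulo an infinite-dimensional center. Here we assume only the identity from one screening charge, and no quotient by a center is needed. Multiple screening charges were introduced for the q-Virasoro algebra in \cite{SKAO}. Our proof of Theorem \ref{th2} combines the Kac determinant \cite{SKAO,BP}, a dominance argument in the spirit of \cite{FM}, and evaluation along strings as in \cite{FHHSY}. The Lax equations are derived by the dressing method of \cite{UT}.

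\paragraph{Outline}
Section \ref{sec:alg} contains the algebraic preliminaries, and Section \ref{sec:sol} proves Theorem \ref{th1}. Section \ref{sec:ana} treats finite-dimensional solutions and the Lax equations. Section \ref{sec:R} compares $\univ$ with the refined tau functions and proves Theorem \ref{th2}. Two lemmas are proved in the appendices.

\paragraph{Notations}
We write $\g\bt=(\g^{|k|}t_k)_k$, $\kappa_k=(1-q_1^k)(1-q_3^k)$ and $\delta(z)=\sum_{k\in\Z}z^k$. The ring of symmetric Laurent polynomials in $N$ variables is denoted $R_N$.

\section{Quantum toroidal $\gl(1)$ and shuffle algebras}\label{sec:alg}
\subsection{The algebra $\CB$}
The algebra $\CB$ is generated by $g^{\pm1}$, $\xi_k$ ($k\neq0$) and $e_l$ ($l\in\Z$). With $e(x)=\sum_le_lx^{-l}$, its relations are
\begin{gather}
[\xi_k,\xi_{k'}]=0,\qquad g^{-1}\xi_kg=\g^{|k|}\xi_k,\label{B1}\\
g^{-1}e_lg=\g^le_l,\qquad[e_l,\xi_k]=\kappa_ke_{l+k},\qquad[e_l,\xi_{-k}]=0\qquad(k>0),\label{B2}\\
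\prod_{\alpha=1}^3(y-q_\alpha^{-1}x)\,e(y)e(x)=\prod_{\alpha=1}^3(y-q_\alpha x)\,e(x)e(y),\label{B3}\\
[e_l,[e_{l+1},e_{l-1}]]=0.\label{B4}
\end{gather}
Up to normalization, $e_l$, $\xi_k$ ($k>0$) and $g$ are the elements $x_l^-$, $a_k$ and $\g^d$ of \cite{BG}. The $\xi_{-k}$ are the gauge parameters.

\paragraph{Shuffle realization}
Let $\widetilde\CS=\bigoplus_N\C(w_1,\dots,w_N)^{S_N}$, with the associative product
\[
(FF')(W)=\sum_{W=Y\sqcup X}F(Y)F'(X)\chi(Y,X),\qquad\chi(y,x)=\frac{(y-q_1x)(y-q_2x)}{(y-x)(y-q_1q_2x)} .
\]
Here $\chi(Y,X)=\prod_{y\in Y,x\in X}\chi(y,x)$. Let $\CS$ be the subalgebra generated by the one-variable elements $w^l$. We form the semidirect product $\widetilde\CB=\C[g^{\pm1}]\otimes\C[\xi]\otimes\widetilde\CS$ using \eqref{B1} and
\[
g^{-1}Fg=F(\g w),\qquad[F,\xi_k]=\kappa_k(w_1^k+\dots+w_N^k)F,\qquad[F,\xi_{-k}]=0\qquad(k>0).
\]

We use the following known theorem. \emph{The algebra generated by the $e_l$ and the $\xi_k$, $k>0$, subject to those relations \eqref{B1}--\eqref{B4} that involve only them, is isomorphic to $\C[\xi_1,\xi_2,\dots]\ltimes\CS$ by $e_l\mapsto w^l$.} It combines the Drinfeld presentation of the elliptic Hall algebra (\cite[Theorem 4]{Sch}, \cite[Theorem 1.3]{Fra}) with its shuffle realization (\cite[Theorem 10.1]{SV}, \cite{Neg}).\footnote{These results are stated for formal parameters. They are defined over $\mathbb{Q}(q,t)$, so they hold for algebraically independent values. Multiplying the kernel $\chi$ by a symmetric factor does not change the relations between the generators.} Hence
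\begin{equation}\label{PBW}
\CB=\C[g^{\pm1}]\otimes\C[\xi]\otimes\CS\subset\widetilde\CB .
\end{equation}

\subsection{Alphabets}
An \emph{alphabet} is a sequence $X=(X_k)_{k\neq0}$, and $P=\C[X_k]_{k\ne0}$ is the ring of polynomials in an alphabet. Alphabets are added coordinatewise, and $cX$ means $(c^kX_k)_k$. We set $\{w\}=(w^k)_k$ and identify a finite set of variables with the sum of the corresponding $\{w\}$. Evaluation on a set of $N$ variables is a surjection $P\to R_N$, with kernel $I_N$. Define
\begin{align*}
\Gamma_1(X;\bt)&=\exp\sum_{k>0}\big((1-q_1^k)t_kX_k-(1-q_2^k)t_{-k}X_{-k}\big),\\
\Gamma_r(X^1,\dots,X^r)&=\prod_{i=1}^r\Gamma_1(\g^{i-1}X^i;\bt^{(i)})\ \exp\sum_{j<i}\sum_{k>0}\kappa_k\g^{(j-1)k}t^{(j)}_kX^i_k .
\end{align*}
For $r=2$ we write the arguments as $X,Y$ and the times as $\bt,\bt'$. The Taylor coefficients of $\Gamma_r$ in the times form a basis of $P^{\otimes r}$. So every series in the times with values in $A$ equals $\ell(\Gamma_r)$ for a unique linear map $\ell:P^{\otimes r}\to A$.

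\subsection{Horizontal Fock representation}\label{sec:fock}
This subsection is needed only in Section \ref{sec:R}. Let $\CF$ be the Fock space of $[J_k,J_l]=k\delta_{k+l,0}$. To an operator $O$ from $\CF^{\otimes r}$ to its completion, we attach the series
\[
\langle\vac|e^{\sum_{i,k>0}t^{(i)}_kJ^{(i)}_k}\,O\,e^{\sum_{i,k>0}t^{(i)}_{-k}J^{(i)}_{-k}}|\vac\rangle .
\]
Its quotient by the Gaussian $e^{\sum_{i,k>0}kt^{(i)}_kt^{(i)}_{-k}}$ is the \emph{symbol} of $O$. The symbol is obtained from the normal-ordered form of $O$ by $J_{\mp k}\to kt_{\pm k}$, and every series is the symbol of a unique operator.

Let $\CE^\ge\subset\CE$ be generated by the $x_k^+$, the $a_k$ ($k\ne0$) and $\g^{\pm c/2}$. Let $\rho_{u_1,\dots,u_r}$ be the tensor product of $r$ horizontal Fock representations. By \cite[Sections 2.2--2.3]{BG}, $a_{\pm k}$ acts as a nonzero multiple of $\sum_i\g^{(i-1)k}J^{(i)}_{\pm k}$, and $x^+(w)$ acts as $\sum_iu_i\eta_i(w)$. Here $\eta_i(w)$ has the symbol $\Gamma_r(0,\dots,\{w\},\dots,0)$, with $\{w\}$ in position $i$. Expanding in $w'/w$,
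\begin{equation}\label{contr}
\chi(w,w')\,\eta_i(w)\eta_j(w')=\ :\!\eta_i(w)\eta_j(w')\!:\times\begin{cases}\chi(w,w')&i>j,\\1&i=j,\\\chi(w',w)&i<j.\end{cases}
\end{equation}
We denote by $\tau^{(r)}(G)$ the series attached to $\rho_{u_1,\dots,u_r}(G)$. Thus $\tau^{(1)}(G)=\tau_u(\bt|G)$, and if $\Delta(G)=\sum_\alpha G_\alpha\otimes G'_\alpha$, then
\[
\tau^{(2)}(G)=\sum_\alpha\tau_{u_1}(\bt|G_\alpha)\tau_{u_2}(\bt'|G'_\alpha).
\]

\section{Solutions of the refined Toda hierarchy}\label{sec:sol}
In this section, we rewrite \eqref{H} in terms of alphabets and check that \eqref{univ} solves it. We then recover the relations of $\CB$ from an arbitrary regular solution.

\subsection{Bilinear identity in terms of alphabets}
Write $\htau_u=e^{\sum_{k>0}kt_kt_{-k}}\sigma_u$ and $K=K_+K_-$. The Gaussian supplies the missing half of $K$ on each side of \eqref{H}, which becomes
\begin{equation}\label{Hs}
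\begin{split}
\oint\frac{dz}{2i\pi}z^{-n-1}K(z)\Big(&\sigma_{uq_1q_2^{-n}}(\bt'-[\g^{-1}z^{-1}]_+)\,\sigma_u(\bt+[z^{-1}]_+)\\
&-\sigma_{uq_2^{-n}}(\bt'+[\g^{-1}z]_-)\,\sigma_{uq_1}(\bt-[z]_-)\Big)=0 .
\end{split}
\end{equation}
Both shifts leave $\bt+\g\bt'$ unchanged.

\paragraph{Order $u^0$}
Since $K(z)$ is invertible, the two terms in the bracket agree at $u=0$. One is a series in $z^{-1}$ and the other a series in $z$, so neither depends on $z$. It follows that $\partial_{t_k}-\g^{-|k|}\partial_{t'_k}$ annihilates $\sigma_0(\bt')\sigma_0(\bt)$ for every $k$. With $g=\sigma_0(0)$, this gives
\begin{equation}\label{order0}
\sigma_0(\bt')\sigma_0(\bt)=g\,\sigma_0(\bt+\g\bt').
\end{equation}
Assume now that $g$ is invertible, and write $\sigma_0=g\phi$. Setting $\bt=0$ gives $g^{-1}\phi(\bt')g=\phi(\g\bt')$. Then \eqref{order0} reads $\phi(\g\bt')\phi(\bt)=\phi(\bt+\g\bt')$. Therefore $\phi(\bt)=e^{\sum_kt_k\xi_k}$, where $g$ and the $\xi_k$ satisfy \eqref{B1}.

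\paragraph{Order $u^N$}
Define linear maps $\ell_N:P\to A$, with $\ell_0(f)=f(0)$, by
\[
\sigma_u(\bt)=g\phi(\bt)\sum_{N\geq0}u^N\ell_N\big(\Gamma_1(X;\bt)\big).
\]
Then $\sigma_{u_2}(\bt')\sigma_{u_1}(\bt)=g^2\phi(\bt+\g\bt')\sum_{a,b}u_1^au_2^b\,\ell_{a,b}(\Gamma_2)$, where
\[
\ell_{a,b}(\Gamma_2)=\phi(\bt)^{-1}g^{-1}\ell_b\big(\Gamma_1(X;\bt')\big)\,g\phi(\bt)\cdot\ell_a\big(\Gamma_1(X;\bt)\big).
\]
In particular, $\ell_{a,0}(f)=\ell_a(f(X,0))$. We call $\ell_b$ \emph{covariant} if, for all $f\in P$ and $k>0$,
\[
g^{-1}\ell_b(f)g=\ell_b(f(\g X)),\qquad[\ell_b(f),\xi_k]=\kappa_k\ell_b(X_kf),\qquad[\ell_b(f),\xi_{-k}]=0 .
\]
This is equivalent to $\ell_{0,b}(f)=\ell_b(f(0,Y))$, and it implies
\begin{equation}\label{prod}
\ell_{a,b}\big(f(X)f'(Y)\big)=\ell_b(f')\,\ell_a(f).
\end{equation}

Put $Z=X-q_3Y$. The two shifts in \eqref{Hs}, together with the powers of $q_1$ from the spectral parameters, multiply $\Gamma_2(X,Y)$ respectively by
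\[
\CY^+_b(z)=q_1^b\exp\sum_{k>0}\frac{1-q_1^k}{k}Z_kz^{-k},\qquad\CY^-_a(z)=q_1^a\exp\sum_{k>0}\frac{1-q_1^{-k}}{k}Z_{-k}z^{k}.
\]
Let $D_{a,b}=\CY_b^+-\CY_a^-$. The remaining factor $q_2^{-nb}$ is absorbed by $z\to q_2^{-b}z$. Comparing exponents, we find
\begin{equation}\label{Kshift}
K(z/q_2)=K(z)\,\Gamma_2(\{z\},-\{z\}).
\end{equation}
We now cancel the invertible factors $K(z)$ and $g^2\phi(\bt+\g\bt')$, and take Taylor coefficients in the times. The identities \eqref{H} become equivalent to
\begin{equation}\label{main}
\sum_{a+b=N}\ell_{a,b}\Big(D_{a,b}(q_2^{-b}z)\,f\big(X+\{z\}_b,\,Y-\{z\}_b\big)\Big)=0,\qquad\{z\}_b=\sum_{i=0}^{b-1}\{q_2^{-i}z\},
\end{equation}
for all $N\geq1$ and $f\in P\otimes P$. This is an identity of formal series in $z^{\pm1}$.

\subsection{The universal solution}
The series \eqref{univ} corresponds to $A=\widetilde\CB$ and $\ell_N(f)=f(w_1,\dots,w_N)\in R_N$. These maps are covariant, so
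\[
\ell_{a,b}(f)=\sum_{W=X\sqcup Y,\ |X|=a}\chi(Y,X)f(X,Y).
\]
When $X$ and $Y$ are sets of $a$ and $b$ variables, $\CY_b^+$ and $\CY^-_a$ are the expansions at $\infty$ and at $0$ of
\[
\CY_{X,Y}(z)=\prod_{x\in X}\frac{z-q_1x}{z-x}\prod_{y\in Y}\frac{q_1z-y/q_2}{z-y/q_2}.
\]
So $D_{a,b}$ is a sum of delta functions at the poles, weighted by the residues of $\CY_{X,Y}\,dz/z$.

The resulting terms of \eqref{main} come in pairs, indexed by decompositions $W=X\sqcup\{w\}\sqcup Y$ with $|Y|=b$. One term comes from the pole $w$ of $\CY_{X\cup w,Y}$, and the other from the pole $w/q_2$ of $\CY_{X,Y\cup w}$. Both are supported at $z=q_2^bw$, and both evaluate $f$ at the same point. Their total coefficient is
\[
(1-q_1)\,\chi(Y,X)\Big(\chi(Y,w)\,\CY_{X,Y}(w)-\chi(w,X)\,\CY_{X,Y}(w/q_2)\Big).
\]
It vanishes, because $\CY_{X,Y}(w)/\CY_{X,Y}(w/q_2)=\chi(w,X)/\chi(Y,w)$ factor by factor. Thus $\univ$ is a regular solution with values in $\widetilde\CB$.

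\subsection{Drinfeld relations from the hierarchy}
The key point is that the two extreme terms of \eqref{main} are determined by the others. The following lemma is proved in Appendix \ref{app:A}.

\begin{lemma}\label{rigid}
Let $\lambda,\mu$ be linear maps from $P\otimes P$ to a vector space, and let $N\geq1$. Suppose that, for all $f$, we have $\lambda(f)=\lambda(f(X,0))$ and
\begin{equation}\label{two}
\lambda\big(D_{N,0}(z)f\big)+\mu\big(D_{0,N}(q_2^{-N}z)f(X+\{z\}_N,Y-\{z\}_N)\big)=0 .
\end{equation}
If $N\ge2$, then $\lambda=\mu=0$. If $N=1$, then $\lambda(f)=\ell(f(\{w\},0))$ and $\mu(f)=\ell(f(0,\{w\}))$ for a linear map $\ell$ on $\C[w^{\pm1}]$.
\end{lemma}

Fix a regular solution. For $N=1$, the lemma says that $\ell_1$ is covariant and factors through $R_1$. Hence the elements $e_l=\ell_1(w^l)$ satisfy \eqref{B2}.

\begin{proposition}\label{struct}
For every $N\geq1$, the map $\ell_N$ is covariant, factors through $R_N$, and takes values in the span $A_N$ of the products of $N$ elements $e_l$. A regular solution is determined by $g$, the $\xi_k$ and the $e_l$.
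\end{proposition}

\begin{proof}
We use induction on $N\ge2$. By \eqref{prod}, the maps $\ell_{a,b}$ with $0<b<N$ factor through $R_a\otimes R_b$ and take values in $A_N$. Each of the following families $(\ell'_{a,b})_{a+b=N}$ satisfies \eqref{main}:
\begin{enumerate}
\item[(i)] $\ell_{a,b}(f)$ modulo $A_N$;
\item[(ii)] $\ell_{a,b}(s(X+Y)f)$, for $s\in I_N$;
\item[(iii)] $[\ell_{a,b}(f),\xi_k]-\kappa_k\ell_{a,b}((X_k+Y_k)f)$ and $[\ell_{a,b}(f),\xi_{-k}]$, for $k>0$;
\item[(iv)] $g^{-1}\ell_{a,b}(f)g-\ell_{a,b}(f(\g X,\g Y))$.
\end{enumerate}
For (ii) and (iii), this holds because the shift in \eqref{main} preserves $X+Y$. For (iv), rescale $z$ by $\g$. In each family, the members with $0<b<N$ vanish by the induction hypothesis and \eqref{prod}, and $\ell'_{N,0}(f)$ depends only on $f(X,0)$. Lemma \ref{rigid} gives $\ell'_{N,0}=0$, and these are the three assertions on $\ell_N$. For uniqueness, apply the lemma to the difference of two solutions that agree below order $N$.
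\end{proof}

Applied to $\univ$, the proposition shows that $R_N\subset\CS$. So $\univ$ has coefficients in $\CB$.

\paragraph{Quadratic relation}
Take $N=2$ and $f=s(X+Y)$ with $s\in R_2$. Recall that $\ell_{1,1}(y^kx^l)=e_ke_l$. We have
\[
\CY_{x,y}(z)=q_1+q_1(1-q_1)(x-q_3y)\frac{z}{(z-x)(z-y/q_2)} .
\]
So the coefficients of $z^{-1}$ and $z^{-2}$ in \eqref{main} express
\[
\ell_{1,1}\big((x-q_3y)s\big)\qquad\text{and}\qquad\ell_{1,1}\big((x-q_3y)(x+y/q_2)s\big)
\]
as values of $\ell_2$. Now $1$ and $x+y/q_2$ form a basis of $\C[x^{\pm1},y^{\pm1}]$ over $R_2$. Hence, for every $p$ divisible by $x-q_3y$, we have $\ell_{1,1}(p)=\ell_2(\tilde p)$ with an element $\tilde p\in R_2$ that does not depend on the solution. Evaluating on $\univ$ identifies it:
\begin{equation}\label{l2}
\ell_{1,1}(p)=\ell_2\big(p(y,x)\chi(y,x)+p(x,y)\chi(x,y)\big).
\end{equation}
For $p=s\prod_\alpha(x-q_\alpha y)$, the product $p\chi$ is antisymmetric, so $\ell_{1,1}(p)=0$. This is the relation \eqref{B3}.

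\paragraph{Serre relation}
Apply \eqref{l2} to $p=(xy)^{l-1}(y-q_3^{-1}x)(y+q_3x)$. It gives
\begin{equation}\label{ell2}
[e_{l+1},e_{l-1}]+(q_3-q_3^{-1})e_l^2=(q_3-1)(1+q_1)(1+q_2)\,\ell_2\big((xy)^l\big).
\end{equation}
Now take $N=3$ and $f=s(X+Y)$ with $s=(w_1w_2w_3)^l$. The coefficient of $z^0$ in \eqref{main} is
\[
(1-q_1^3)(\ell_{3,0}-\ell_{0,3})(f)+(q_1-q_1^2)(\ell_{2,1}-\ell_{1,2})(f)=0 .
\]
The first term vanishes by covariance. By \eqref{prod}, the second term says that $e_l$ commutes with $\ell_2((xy)^l)$. Together with \eqref{ell2}, this is the relation \eqref{B4}.

\paragraph{Proof of Theorem \ref{th1}}
Any homomorphic image of $\univ$ is a regular solution. Conversely, a regular solution provides elements satisfying \eqref{B1}--\eqref{B4}, and so a homomorphism $\pi:\CB\to A$. The solution $\pi(\univ)$ has the same $g$, $\xi_k$ and $e_l$ as the given one, so they coincide by Proposition \ref{struct}. Finally, $\pi$ is unique because the generators of $\CB$ are read off from the orders $u^0$ and $u^1$ of $\univ$. \qed

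\section{Analysis of the solutions}\label{sec:ana}
\subsection{Finite-dimensional solutions}
The next statement shows that a solution depending on $u$ must involve infinitely many independent tau functions.

\begin{corollary}
A regular solution with values in a finite-dimensional algebra does not depend on $u$. The only solutions with values in $\C$ are $Cu^je^{\sum_{k>0}kt_kt_{-k}}$.
\end{corollary}

\begin{proof}
Conjugation by $g$ acts on the $e_l$ with distinct eigenvalues, so only finitely many of them are nonzero. The relation $[e_l,\xi_1]=\kappa_1e_{l+1}$ then shows that all of them vanish. Hence $\ell_N=0$ for $N\ge1$.

The identity \eqref{H} is preserved under division by a power of $u$. So for a nonzero scalar solution we may assume $\sigma_0\neq0$. Then \eqref{order0} forces $g\neq0$, the solution is regular, and \eqref{B1} gives $\xi_k=0$.
\end{proof}

\subsection{Lax equations}
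Let $\Lambda$ be the shift operator, $\Lambda f(u)=f(qu)\Lambda$. For a regular solution, $\htau_u$ is invertible, and we expand
\[
\htau_u(\bt+[z^{-1}]_+)\,\htau_u(\bt)^{-1}=\sum_{j\ge0}\omega_jz^{-j},\qquad\htau_{u/t}(\bt-[z]_-)\,\htau_u(\bt)^{-1}=\sum_{j\ge0}\bar\omega_jz^j .
\]
Note that $\omega_0=1$ and $\bar\omega_0=h_u$. Define
\[
\sW=\sum_j\Lambda^{-j}\omega_j,\qquad\bar\sW=\sum_j\Lambda^j\bar\omega_j,\qquad\sL=\sW^{-1}\Lambda\sW,\qquad\bar\sL=\bar\sW^{-1}\Lambda^{-1}\bar\sW .
\]
The subscripts $\geq0$ and $<0$ select the corresponding powers of $\Lambda$.

\begin{theorem}\label{th3}
For $k>0$, let $\mathsf B_k=r_k(\sL^k)_{\ge0}$ and $\mathsf B_{-k}=-(\bar\sL^k)_{<0}$. Then, for all $k\neq0$,
\[
\partial_k\sL=[\mathsf B_k,\sL],\qquad\partial_k\bar\sL=[\mathsf B_k,\bar\sL].
\]
Moreover, $h_u$ satisfies \eqref{toda}.
\end{theorem}

\begin{proof}
Set $\bt'=\g\bs$. Define $\sU=\sum_jv_j\Lambda^{-j}$ and $\bar\sU=\sum_j\bar v_j\Lambda^j$ by
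\[
\htau_{u/t}(\g\bs-[\g^{-1}z^{-1}]_+)=\sum_jv_jz^{-j},\qquad\htau_u(\g\bs+[\g^{-1}z]_-)=\sum_j\bar v_jz^j .
\]
Multiply \eqref{H} by $\Lambda^n$ on the left and by $\htau_u(\bt)^{-1}$ on the right, and sum over $n$. Since $\Lambda^nf(q^{-n}u)=f(u)\Lambda^n$, we obtain
\[
\sU(\bs)\,e^{-\sum_{k>0}r_k(t_k-s_k)\Lambda^k}\,\sW(\bt)=\bar\sU(\bs)\,e^{\sum_{k>0}(t_{-k}-s_{-k})\Lambda^{-k}}\,\bar\sW(\bt).
\]
At $\bs=\bt$, the left side contains only non-positive powers of $\Lambda$ and the right side only non-negative ones. So both equal the invertible element $v_0$, and $\sU=v_0\sW^{-1}$, $\bar\sU=v_0\bar\sW^{-1}$. Differentiating in $t_{\pm k}$ at $\bs=\bt$ gives
\[
\sW^{-1}\partial_k\sW-\bar\sW^{-1}\partial_k\bar\sW=r_k\sL^k,\qquad\sW^{-1}\partial_{-k}\sW-\bar\sW^{-1}\partial_{-k}\bar\sW=\bar\sL^k .
\]
The terms with $\sW$ contain only negative powers of $\Lambda$, and those with $\bar\sW$ only non-negative powers. Therefore
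\begin{align*}
\sW^{-1}\partial_k\sW&=r_k(\sL^k)_{<0},&\bar\sW^{-1}\partial_k\bar\sW&=-r_k(\sL^k)_{\ge0},\\
\sW^{-1}\partial_{-k}\sW&=(\bar\sL^k)_{<0},&\bar\sW^{-1}\partial_{-k}\bar\sW&=-(\bar\sL^k)_{\ge0}.
\end{align*}
The Lax equations follow from $\partial\sL=[\sL,\sW^{-1}\partial\sW]$ and $\partial\bar\sL=[\bar\sL,\bar\sW^{-1}\partial\bar\sW]$. For $k=1$, the leading coefficients give
\[
h_u^{-1}\partial_1h_u=r_1\big(\omega_1(u/q)-\omega_1(u)\big),\qquad\partial_{-1}\omega_1(u)=h_{qu}^{-1}h_u .
\]
Eliminating $\omega_1$ yields \eqref{toda}.
\end{proof}

\section{R-matrix and higher bilinear identities}\label{sec:R}
\subsection{Relations between refined tau functions}
Let $\bs=\sum_i\g^{i-1}\bt^{(i)}$. By \eqref{order0} and covariance, the product $\univ_{u_r}(\bt^{(r)})\cdots\univ_{u_1}(\bt^{(1)})$ is the Gaussian times $g^r\phi(\bs)\sum_N\Phi_N$, where
\begin{equation}\label{Phi}
\Phi_N=\sum_{\{w_1,\dots,w_N\}=X^1\sqcup\dots\sqcup X^r}\ \prod_iu_i^{|X^i|}\prod_{i>j}\chi(X^i,X^j)\ \Gamma_r(X^1,\dots,X^r).
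\end{equation}

\begin{proposition}\label{prop:rel}
A finite linear combination of Taylor coefficients, in the $u_i$ and the times, vanishes on $\univ_{u_r}(\bt^{(r)})\cdots\univ_{u_1}(\bt^{(1)})$ if and only if it vanishes on $\tau^{(r)}(G)$ for all $G\in\CE^\ge$.
\end{proposition}

\begin{proof}
We omit the common Gaussian. By \eqref{PBW}, the combination vanishes on the product if and only if it vanishes on $M(\bs)\Phi_N$ for all $N$ and all monomials $M$. The image of $\CE^\ge$ is spanned by the elements $a_{-\lambda}x^+_{k_1}\cdots x^+_{k_N}a_\mu$, with $\lambda,\mu$ partitions. By \eqref{contr}, the symbol of $a_{-\lambda}x^+(w_1)\cdots x^+(w_N)a_\mu$ is a nonzero multiple of
\[
M(\bs)\,\Phi_N\prod_{i<j}\chi(w_i,w_j)^{-1},
\]
expanded in $|w_1|\gg\dots\gg|w_N|$. Every monomial $M$ occurs in this way. A rational function vanishes exactly when its expansion does.
\end{proof}

The second bilinear identity of \cite{BG} is a family of such linear relations. So is the equation $\check R\rho_{u_1,u_2}(G)=\rho_{u_2,u_1}(G)\check R$ after clearing denominators, because the normalized R-matrix preserves the degree and is rational in $u_2/u_1$ \cite{GN}. Theorem \ref{th1} therefore has the following consequence.

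\begin{corollary}
Every regular solution satisfies the second bilinear identity of \cite{BG}. The $L$-operator whose matrix elements it generates satisfies the $RLL$ equation for all spectral parameters.
\end{corollary}

\subsection{Multiple screening charges}
Let $S(z)$ be the normal-ordered exponential on $\CF\otimes\CF$ with symbol $K(z)$, and let
\[
\Psi_{m,n}=\big\langle(z_1\cdots z_m)^{-n}:\!S(z_1)\cdots S(z_m)\!:\big\rangle_m .
\]
This operator raises the degree by $mn$. Suppose that the product $\htau_{u_2}(\bt')\htau_{u_1}(\bt)$ in \eqref{Hm} is replaced by the series attached to an operator $O(u_1,u_2)$. Moving the exponentials in $S$ to the left and to the right shows that \eqref{Hm} is then equivalent to
\begin{equation}\label{inter}
\Psi_{m,n}\,O(u,uq_1^mq_2^{-n})=O(uq_1^m,uq_2^{-n})\,\Psi_{m,n}.
\end{equation}
The next statement is a form of the screening property of \cite{SKAO}. We check it in our conventions.

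\begin{proposition}\label{prop:scr}
Equation \eqref{inter} holds for $O=\rho_{u_1,u_2}(G)$, $G\in\CE^\ge$. Hence $\univ$ satisfies \eqref{Hm}.
\end{proposition}

\begin{proof}
The current $S(z)$ involves only the modes $\alpha_k=J_k^{(1)}-\g^{-|k|}J_k^{(2)}$, which commute with the $a_l$. It remains to treat $x^+(w)$. Matrix elements are rational in $\g$ and $q$, so we may assume $|q|,|t|<1$. Then $\langle\cdot\rangle_m$ is the normalized integral over the unit torus with the weight
\[
\Delta=\prod_{i\neq j}\frac{(z_i/z_j;q)_\infty}{(tz_i/z_j;q)_\infty}
\]
\cite[Section VI.9]{Mac}. Let $F=\prod_iz_i^{-n}K(z_i)$. The difference of the two sides of \eqref{inter} has the symbol
\[
u\,\big\langle F\,\Gamma_2(\{w\},0)\,\mathcal D_1+q_2^{-n}F\,\Gamma_2(0,\{w\})\,\mathcal D_2\big\rangle_m .
\]
Here $\mathcal D_1$ and $\mathcal D_2$ are the differences between the expansions at $w=0$ and at $w=\infty$ of $\prod_i\CY_{w,\vac}(z_i)$ and $\prod_i\CY_{\vac,w}(z_i)$. Partial fractions in $w$ give
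\[
\mathcal D_1=(1-q_1)\sum_i\delta(z_i/w)A_i,\qquad\mathcal D_2=(q_1-1)\sum_i\delta(qz_i/w)B_i,
\]
\[
A_i=\prod_{j\ne i}\frac{z_j-q_1z_i}{z_j-z_i},\qquad B_i=\prod_{j\ne i}\frac{q_1z_j-z_i}{z_j-z_i}.
\]
Put $H_i=z_i^lF\,\Gamma_2(\{z_i\},0)$. By \eqref{Kshift}, the coefficient of $w^{-l}$ in the symbol is
\[
u(1-q_1)\sum_i\big\langle A_iH_i-B_i\,H_i|_{z_i\to qz_i}\big\rangle_m .
\]
Now $\Delta A_i$ is a constant times a function independent of $z_i$ times
\[
\prod_{j\neq i}\frac{(z_i/z_j;q)_\infty(qz_j/z_i;q)_\infty}{(tz_i/z_j;q)_\infty(qtz_j/z_i;q)_\infty}.
\]
So it has no pole for $|q|\le|z_i|\le1$, and the shift $z_i\to qz_i$ turns it into $\Delta B_i$. Each summand vanishes by moving the contour. The last assertion follows from Proposition \ref{prop:rel}.
\end{proof}

\subsection{Completeness of the hierarchy}
The modes $\alpha_k$ generate a Fock space $\CF'$, and $\CF\otimes\CF$ is the tensor product of $\CF'$ with the Fock space of the $a_k$. The series $\Gamma_2(X,-X)$ involves only the times $\bt-\g^{-1}\bt'$, and $\Gamma_2(q_3Y,Y)$ involves only $\bt+\g\bt'$. Hence
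\begin{equation}\label{fact}
\Gamma_2(X,Y)=\Gamma'(Z)\,\Gamma''(X+Y),\qquad Z=X-q_3Y,
\end{equation}
where $\Gamma'$ depends on the first set of times and $\Gamma''$ on the second. Let $V(Z)$ be the operator on $\CF'$ with symbol $\Gamma'(Z)$. The following lemma is proved in Appendix \ref{app:B}.

\begin{lemma}\label{dom}
Let $\lambda_{a,b}$, $a+b=N$, be linear forms on $P$, not all zero. Suppose that $O=\sum u_1^au_2^b\lambda_{a,b}(V(Z))$ satisfies \eqref{inter} for all $m$ and $n$. If $a$ is maximal with $\lambda_{a,b}\ne0$, then $a\geq b$ and $\lambda_{a,b}$ vanishes on $I_{a-b}$.
\end{lemma}

\paragraph{Proof of Theorem \ref{th2}}
One direction is Proposition \ref{prop:scr}. For the other, fix $r$ and $N$. Consider families of linear forms $\lambda_{\bn}$ on $P^{\otimes r}$, indexed by $\bn\in\Z_{\geq0}^r$ with $\sum_in_i=N$. To such a family we attach the operator with symbol $\sum_{\bn}u_1^{n_1}\cdots u_r^{n_r}\lambda_{\bn}(\Gamma_r)$. The family is \emph{admissible} if this operator satisfies \eqref{inter}, for all $m$ and $n$, in each pair of adjacent factors. It is \emph{universal} if the symbol is $\theta(g^r\phi(\bs)\Phi_N)$ for a linear form $\theta$ on $\CB$. Universal families are admissible, and we claim the converse.

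Use the coordinates $Z^i=X^i-q_3X^{i+1}$ ($i<r$) and $\Sigma=\sum_iX^i$. Take a nonzero admissible family, and let $\bn$ be lexicographically maximal with $\lambda_{\bn}\ne0$. Fix $i<r$. By \eqref{fact}, $\Gamma_r$ is the product of $\Gamma'(\g^{i-1}Z^i)$ and of a second factor which does not involve the times $\bt^{(i)}-\g^{-1}\bt^{(i+1)}$. The Taylor coefficients of the second factor span the polynomials in $X^i+X^{i+1}$ and the other $X^j$. Applying Lemma \ref{dom} to each coefficient, we find that $d_i=n_i-n_{i+1}\ge0$, and that $\lambda_{\bn}$ vanishes on the ideal generated by $I_{d_i}$ in the variable $Z^i$. So $\lambda_{\bn}$ is a linear form on
\[
Q=R_{d_1}\otimes\dots\otimes R_{d_{r-1}}\otimes\C[\Sigma].
\]

We now construct a universal family with the same leading term. Split $w_1,\dots,w_N$ into $d_i$ ordered strings of length $i$ for each $i<r$, and $n_r$ strings of length $r$. For an element of $\CS$ in $N$ variables, multiply by $w'-w/q_3$ for each pair $(w,w')$ of consecutive variables in a string. Then specialize each string to $(v,v/q_3,v/q_3^2,\dots)$, with an independent variable $v$.

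A term of \eqref{Phi} survives this operation exactly when the index $i$ of the part $X^i$ strictly increases along every string. Since $n_j$ is the number of strings of length at least $j$, a surviving term satisfies
\[
|X^1|+\dots+|X^j|\le n_1+\dots+n_j\qquad\text{for all }j.
\]
Equality for all $j$ holds for a single term, in which each string carries the indices $1,2,3,\dots$. In that term, $Z^i$ is the set of last elements of the strings of length $i$, and the coefficient is a nonzero rational function $c(v)$.

Next, $\Gamma_r(q_3^{r-1}Y,\dots,q_3Y,Y)$ depends only on $\bs$. So the factor $\phi(\bs)$ translates each $\Sigma_k$ by a nonzero multiple of $\xi_k$, and leaves the $Z^i$ fixed. The leading term is therefore an injective linear map $Q\to\C[\xi]\otimes\C(v)$. Composing with a suitable linear form gives a universal family whose leading term is $\lambda_{\bn}$. Subtracting it lowers $\bn$, and the claim follows by induction.

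Finally, let $\htau$ satisfy \eqref{Hm}. For any linear form on $A$, its value on the degree $N$ part of $\htau_{u_r}(\bt^{(r)})\cdots\htau_{u_1}(\bt^{(1)})$ defines an admissible family, hence a universal one. So every linear relation between the coefficients of the $r$-fold product of $\univ$ holds for $\htau$. The algebra $\CT$ is graded by $r$ (the power of $g$) and by $N$, so these are all its relations. This defines $\pi:\CT\to A$. \qed

\medskip
The claim for $r=2$ and Proposition \ref{prop:rel} also give a converse in the original form of \cite{BG}, where one tests the identities on $\tau^{(2)}(G)$.

\begin{corollary}
A scalar series in $\bt,\bt'$, polynomial in $u_1,u_2$, satisfies all the identities \eqref{Hm} in place of $\htau_{u_2}(\bt')\htau_{u_1}(\bt)$ if and only if each finite set of its Taylor coefficients agrees with those of $\tau^{(2)}(G)$ for some $G\in\CE^\geq$.
\end{corollary}

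\section{Discussion}
We have classified the regular solutions of the first refined bilinear identity, and all the power series solutions of the full family \eqref{Hm}. The situation differs sharply from the self-dual case. At $t=q$, Lemma \ref{rigid} fails for every $N\geq2$, so new free data can enter at each order in $u$. For generic $(q,t)$, the first two orders determine everything.

Three questions remain open. First, we do not know whether \eqref{H} implies \eqref{Hm} for solutions that are not regular. Second, we have not treated special values of the parameters, such as $q^at^b=1$. Third, our classification concerns power series in $u$. The proof of Theorem \ref{th3} applies equally to invertible solutions defined on a lattice $u\in u_0q^\Z t^\Z$, but we have not classified those.

\appendix
\section{The two-term equation}\label{app:A}
We prove Lemma \ref{rigid}. For $k\neq0$, put
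\[
c_k=\sum_{i=0}^{N-1}q_2^{-ik},\qquad c'_k=\sum_{i=0}^{N-1}q_1^{ik},\qquad b_k=(1+q_3^k)c_k-q_3^{Nk}c'_k .
\]
By linearity, \eqref{two} also holds when $f$ has coefficients in $\C[z^{\pm1}]$. Take $f=Y_k\,f'(X-\{z\}_N,Y+\{z\}_N)$. The first term vanishes, and we get
\[
\mu\big((Y_k-c_kz^k)\,D_{0,N}(q_2^{-N}z)\,f'\big)=0\qquad\text{for all }f'.
\]
We work in the quotient of $P\otimes P$ by the largest ideal contained in $\ker\mu$. Write $D_{0,N}(q_2^{-N}z)=\sum_jd_jz^{-j}$. In the quotient we have $Y_kd_j=c_kd_{j+k}$, and $d_0=q_1^N-1$ is a nonzero scalar. Hence $w=Y_1/c_1$ is invertible, and
\[
d_j=d_0w^j,\qquad Y_k=c_kw^k .
\]
The $d_j$ determine the two series $\CY_N^+$ and $\CY_0^-$. They are the expansions of $(q_1^Nz-v)/(z-v)$, with $v=q_2^{-N}w$. Taking logarithms gives $Z_k=-q_3^{Nk}c'_kw^k$, that is, $X_k=(b_k-c_k)w^k$.

So there is a linear map $\ell$ on $\C[w^{\pm1}]$ such that $\mu(f)$ is $\ell$ applied to the value of $f$ at $X_k=(b_k-c_k)w^k$, $Y_k=c_kw^k$. Let $f_b(w)$ be the value of $f$ at $X_k=b_kw^k$, $Y_k=0$. Then \eqref{two} becomes
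\[
\lambda\big(D_{N,0}(z)f\big)=(1-q_1^N)\,\ell\big(\delta(w/z)f_b(w)\big).
\]
The coefficient of $z^0$ gives $\lambda(f)=\ell(f_b)$. For $N=1$ we have $b_k=c_k=1$, and the lemma follows.

For $N\ge2$, the coefficient of $z^{-1}$ gives $(b_1-c'_1)\,\ell(wf_b)=0$ for all $f$. Since $q_2^{-1}=q_1q_3$, the number $b_1$ is a polynomial in $q_1$ and $q_3$ which reduces to $1$ at $q_3=0$. Also, $b_{-1}$ is the same polynomial in $q_1^{-1}$ and $q_3^{-1}$. Hence $b_{\pm1}\neq0$ and $b_1\ne c'_1$. The $f_b$ therefore span $\C[w^{\pm1}]$, and $\ell=0$. \qed

\section{Operators commuting with the screening charges}\label{app:B}
We prove Lemma \ref{dom}. By \eqref{fact} and Proposition \ref{prop:scr}, the q-Virasoro current
\[
T(w)=\sum_kT_kw^{-k}=u_1V(\{w\})+u_2V(-\{q_3w\})
\]
satisfies \eqref{inter}, and so does the scalar $u_1u_2$. For a partition $\nu$ of length $l(\nu)$, put $T_{-\nu}=T_{-\nu_1}T_{-\nu_2}\cdots$ and $T_\nu=\cdots T_{\nu_2}T_{\nu_1}$. Let $\CF'_i$ be the subspace of degree $i$, of dimension $p(i)$.

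\paragraph{Kac determinant}
Let $M_i$ be the square matrix with columns $T_{-\nu}|\vac\rangle$, $|\nu|=i$. When $u_1=0$ or $u_2=0$, the current $T(w)$ is a single vertex operator. Write $T(w)|\vac\rangle$ as a nonzero multiple of $\sum_kG_kw^k$, where the $G_k$, $k>0$, freely generate $\CF'$ and $G_0=1$. Normal ordering expresses $T_{-\nu}|\vac\rangle$ as a nonzero multiple of $G_{\nu_1}G_{\nu_2}\cdots$ plus terms that are higher in the dominance order. So $M_i$ is invertible at these two points of the projective line. Its determinant is homogeneous of degree
\[
\sum_{|\nu|=i}l(\nu)=\sum_{m,n\ge1}p(i-mn).
\]

We show by induction on $i$ that $\det M_i$ vanishes only at the ratios $u_2/u_1=q_1^mq_2^n$ with $m,n\ge1$. At such a ratio, $\Psi_{m,-n}$ annihilates the vacuum, so it annihilates the image of $M_i$. It is nonzero on $\CF'_{mn}$, because its matrix elements there include $\langle1\rangle_m=1$. Its target has the ratio $q_1^{-m}q_2^n$, at which $M_{i-mn}$ is invertible by induction. Hence $\Psi_{m,-n}:\CF'_i\to\CF'_{i-mn}$ is onto, and $M_i$ has corank at least $p(i-mn)$.

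The degree count now shows that there are no other zeros, that the order of each zero equals the corank, and that $\operatorname{im}M_i=\ker\Psi_{m,-n}$ there. In particular, $M_i^{-1}$ has only simple poles. Moreover, $M_i^{-1}v$ is regular at this ratio whenever $v$ is regular and $\Psi_{m,-n}v$ vanishes there.

The transposed argument applies to the matrix $M'_j$ with rows $\langle\vac|T_\nu$, $|\nu|=j$. It degenerates only at the ratios $q_1^{-m}q_2^{-n}$ with $m,n\geq1$, where its rows span the annihilator of the image of $\Psi_{m,n}$.

\paragraph{Expansion of $O$}
Let $O_{ij}:\CF'_j\to\CF'_i$ be the blocks of $O$. Suppose that all blocks with $i'+j'<i+j$ vanish, and set $C=M_i^{-1}O_{ij}M_j'^{-1}$. By \eqref{inter},
\[
\Psi_{m,-n}O_{ij}=0\ \text{ at }\ u_2/u_1=q_1^mq_2^n,\qquad O_{ij}\Psi_{m,n}=0\ \text{ at }\ u_2/u_1=q_1^{-m}q_2^{-n}.
\]
So $C$ has no poles, and $C_{\nu\nu'}$ is a homogeneous polynomial of degree $N-l(\nu)-l(\nu')$, or zero.

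The operator $\Psi_{m,0}$ fixes $|\vac\rangle$ and $\langle\vac|$, and it exchanges $u_1$ and $u_2$ when $u_2/u_1=q_1^m$. Thus \eqref{inter} gives $C(u_1,u_2)=C(u_2,u_1)$ at infinitely many ratios, and hence identically. So $C_{\nu\nu'}$ is a polynomial in $u_1+u_2$ and $u_1u_2$.

Since $T_0|\vac\rangle=(u_1+u_2)|\vac\rangle$, we may replace $u_1+u_2$ by $T_0$ and form $\sum_{\nu,\nu'}T_{-\nu}C_{\nu\nu'}T_{\nu'}$. This operator satisfies \eqref{inter} and has the block $O_{ij}$. Its other nonzero blocks are in the positions $(i+d,j+d)$ with $d>0$. Subtracting it and continuing, we obtain an expansion which is finite on each block:
\[
O=\sum c_{b,\nu,\nu'}\,(u_1u_2)^b\,T_{-\nu}T_0^{k}T_{\nu'},\qquad k=N-2b-l(\nu)-l(\nu')\geq0 .
\]

\paragraph{Leading coefficient}
Let $b$ be the smallest index that occurs, and put $a=N-b$. Then $a\geq b$, and no power of $u_1$ higher than $a$ appears in $O$. The coefficient of $u_1^au_2^b$ is
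\[
\sum_{\nu,\nu'}c_{b,\nu,\nu'}V_{-\nu}V_0^kV_{\nu'},
\]
where the $V_k$ are the modes of $V(\{w\})$. It is nonzero, as one sees on its lowest block using the invertibility of $M_i$ and $M'_j$ at $u_2=0$.

Each term is a coefficient of a product of $a-b$ operators $V(\{w_i\})$. This product is a scalar series times $V(\{w_1\}+\dots+\{w_{a-b}\})$. So each term defines a linear form on $P$ that vanishes on $I_{a-b}$. Any element of $P$ involves only finitely many blocks, and therefore $\lambda_{a,b}$ vanishes on $I_{a-b}$. \qed

\end{document}
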